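# Sound attenuation in superconducting metallic glasses at arbitrary strength of electron scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The absorption of sound by two-level systems in an amorphous superconductor is calculated without expanding in the electron coupling. At temperatures well below the gap, the relaxation rate is found in closed form in terms of the scattering phase shifts. The parameter $\eta$ extracted from the attenuation turns out to give only a lower bound on the coupling. The adiabatic renormalization of the tunneling amplitude cancels from the low-frequency absorption. An excess over the normal-state absorption arises instead from quasiparticles at the gap edge. For every $0<T<T_c$ and any nonzero coupling, the relative excess behaves as $\omega\ln^2(T/\omega)$ at low frequency, with a positive coefficient that contains no fitting parameter.

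---

In several amorphous superconductors the sound attenuation $\Gamma_s$ just below $T_c$ exceeds its normal-state value $\Gamma_n$ [1–3]. The standard tunneling model (TM) [4], in which two-level systems (TLS) relax at the Born rate of Black and Fulde [5], predicts a drop instead. Bezuglyi *et al.* [1] used this rate to obtain the electron–TLS coupling $\eta$ of ZrTiCuNiBe from the freezing out of $\Gamma_s$. They ascribed the excess to the adiabatic renormalization of the tunneling amplitude [6,7], modeled by a step with a fitted threshold. The renormalization seen in the sound velocity proved twice as large as their $\eta$ allows, and a second mechanism was postulated [2]. More recent treatments still take the inelastic scattering in the Born approximation [8,9], supplemented in Ref. 8 by phenomenological dephasing.

Here both the freezing out and the excess are calculated to all orders in the coupling. For $T$ small compared with the gap $\Delta_s$, we obtain the relaxation rate in closed form, Eq. (9). We then show that the adiabatic mechanism does not produce the effect assigned to it in Refs. 1 and 2. The model nevertheless contains an excess of a different origin, which dominates $\Gamma_s-\Gamma_n$ as $\omega\to0$, Eq. (17). These results are asymptotic expansions of the usual many-body kind, in small parameters stated below. They do not amount to a new fit of the data near $T_c$.

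We set $\hbar=k_B=1$, assume $\omega\ll T$, and write $\Delta=\Delta_s/T$ and $f(x)=1/(e^x+1)$. The TLS are distributed uniformly in the asymmetry $\xi$ and in the logarithm of the tunneling amplitude $\Delta_0$. Let $R(t)$ be the symmetrized correlator of the fluctuations of the well index $\sigma_z$. The fluctuation–dissipation theorem gives

$$
\frac{\Gamma v}{\omega}=C\omega\int_0^\infty\frac{d\xi}{T}\int\frac{d\Delta_0}{\Delta_0}\,\mathrm{Re}\int_0^\infty dt\,e^{i\omega t}R(t),\tag{1}
$$

where $v$ is the sound velocity and $C$ is the usual TM constant. For narrow levels that relax at a rate $\nu$, the relaxation part of (1) is [4]

$$
\frac{\Gamma v}{\omega}=C\int_0^\infty\frac{d\varepsilon}{\cosh^2(\varepsilon/2)}\int_0^1du\,\frac{\sqrt{1-u^2}}{u}\,\frac{\omega\nu}{\omega^2+\nu^2}.\tag{2}
$$

Here $E=\varepsilon T$ is the level splitting and $u$ is the ratio of the tunneling amplitude to $E$. The Born rate in the superconductor is $\nu=(\pi/2)\eta^2u^2TJ_s(\varepsilon)$, with $J_s$ the Black–Fulde function [5]. We denote the plateau value of (2) by $\Gamma_0=\pi C\omega/2v$.

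To go beyond the Born approximation, we absorb the $\sigma_z$-independent potential, including the disorder, into the one-electron eigenstates. These are paired as in Anderson's theorem [10]. The remaining potential is $\sigma_z$ times a real symmetric matrix. A real rotation diagonalizes this matrix and preserves the pairing, leaving independent channels $j$. Let $x$ be the Fourier conjugate of the normal-state energy $k$, and let $\Psi_j(x)$ be the Nambu spinor. Then

$$
H=H_0+\tfrac12(\xi\sigma_z+\Delta_0\sigma_x)+\pi\sigma_z\sum_ja_jN_j,
$$
$$
H_0=\sum_j\int dx\,\Psi_j^\dagger(-i\tau_3\partial_x+\Delta_s\tau_1)\Psi_j,\qquad N_j=\int dx\,b(x)\Psi_j^\dagger\tau_3\Psi_j .\tag{3}
$$

The function $b(x)$ is an even peak of unit area and width $1/\omega_0$, with $\omega_0\gg\Delta_s,T$. The phase shifts in the two wells differ by $\pi a_j$. We assume $|a_j|<1/2$ and $\alpha\equiv\sum_ja_j^2<1$. The parameter $\alpha$ is the exponent of the adiabatic renormalization, and it equals $\eta^2/4$ in the Born limit. Phonon relaxation, electron-assisted tunneling and interactions between TLS are neglected.

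In (3) the TLS acts as a vector potential on a Dirac fermion of mass $\Delta_s$. It can therefore be gauged away even in the presence of pairing. Put $\Phi=\pi\sum_ja_j\int dx\,\mathrm{sgn}x\,\Psi_j^\dagger\Psi_j$, with $\mathrm{sgn}\,x$ smoothed so that its derivative is $2b(x)$. The transformation $e^{-i\sigma_z\Phi/2}$ gives

$$
H=H_0+\tfrac12\xi\sigma_z+V,\qquad V=\tfrac12\Delta_0(\sigma_+O+\sigma_-O^\dagger),\qquad O=e^{i\Phi}.\tag{4}
$$

In a normal metal this is the familiar polaron transformation [11]. For $\Delta_s\ne0$, $O$ is the twist field of the massive Dirac theory. Its form factors are known [12], and we rederive the one we need.

In a single channel, $O$ is the second quantization of $U=e^{i\pi a\,\mathrm{sgn}x}$. Split $U$ into blocks of positive and negative energy. The vacuum amplitude $Z$ is the product of $\det U_{--}$ over the channels. It scales as $(\Delta_s/\omega_0)^\alpha$ [6] and does not depend on $\xi$ or $\Delta_0$. Between one-quasiparticle states the amplitude is $ZA$, where $A$ is the Schur complement

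$$
A=U_{++}-U_{+-}U_{--}^{-1}U_{-+}=[(U^\dagger)_{++}]^{-1}.
$$

With $k=\Delta_s\sinh\theta$, the positive-energy spinors are proportional to $(e^{\theta/2},e^{-\theta/2})$. The kernel of $\mathrm{sgn}\,x$ between them is $i/\{2\pi\sinh[(\theta-\theta')/2]\}$. Its eigenvalue on $e^{-i\kappa\theta}$ is $\tanh\pi\kappa$. Hence

$$
A=\frac{1}{\cos\pi a-i\sin\pi a\,\tanh\pi\kappa}=\cos\pi a+i\sin\pi a\,\tanh\pi(\kappa-ia).\tag{5}
$$

For the opposite spin, $a\to-a$. Expression (5) differs from $e^{i\pi a\,\mathrm{sgn}\kappa}$ by an exponentially localized function of area $2a\sin\pi a$. For a slow quasiparticle $\kappa=\Delta_sx$, so that

$$
A=e^{i\pi a\,\mathrm{sgn}x}+(2a\sin\pi a/\Delta_s)\,\delta(x),
$$

up to relative corrections of order $k^2/\Delta_s^2$.

Consider first $T\ll\Delta_s$. The tunneling amplitude is then $\Delta_0^*=Z\Delta_0$. This relation is linear, so (2) holds with the bare $C$. Collisions last a time of order $1/T$ and are separated by intervals of order $e^{\Delta}/T$, so they are independent. Distant quasiparticles merely rotate the TLS about the $z$ axis by a fixed angle. Virtual pairs cost an energy $2\Delta_s$ and, apart from a constant shift, give relative corrections $O(T/\Delta_s)$. Each collision is therefore governed by

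$$
H_1=\frac{k^2}{2\Delta_s}+\frac{\xi}{2}\sigma_z+\frac{\Delta_0^*}{2}\left(\sigma_x\cos\pi a-\sigma_y\sin\pi a\;\mathrm{sgn}x\right)+\lambda\sigma_x\delta(x),\tag{6}
$$

with $\lambda=\Delta_0^*a\sin\pi a/\Delta_s$. The quantization axis of the TLS jumps from $\mathbf n_L$ to $\mathbf n_R$ as the quasiparticle crosses the origin. Half the angle between these axes has sine $s=u|\sin\pi a|$ and cosine $c=\sqrt{1-s^2}$.

Let a quasiparticle with momentum $k_e$ arrive from the left while the TLS is in its excited state $|e_L\rangle$. If the TLS drops to its ground state $|g\rangle$, the quasiparticle leaves with momentum $k_g=(k_e^2+2\Delta_sE)^{1/2}$. Put $k_\pm=(k_g\pm k_e)/2$ and orient $\mathbf n$ along $|g\rangle$. The outgoing waves on the two sides then have the momentum matrices $\hat k_{L,R}=k_++k_-\mathbf n_{L,R}\cdot\boldsymbol\sigma$. Matching at $x=0$ gives

$$
(\hat k_L+\hat k_R+2i\Delta_s\lambda\sigma_x)\,\psi(0)=2k_e|e_L\rangle .\tag{7}
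$$

Complex conjugation reverses both $\sigma_y$ and $\lambda$ in (7), whereas reversing the quasiparticle spin reverses only $\sigma_y$. The probability summed over spins is thus even in $\lambda$. The effect of $\lambda$ is of relative order $(\Delta_s\lambda/k_g)^2=O(T/\Delta_s)$, and we drop it. With $\mathbf m$ the unit bisector of the two axes,

$$
\psi(0)=k_e\,\frac{k_+-ck_-\,\mathbf m\cdot\boldsymbol\sigma}{k_+^2-c^2k_-^2}\,|e_L\rangle .
$$

The inelastic reflection and transmission amplitudes are $\langle g_L|\psi(0)\rangle$ and $\langle g_R|\psi(0)\rangle$. We have $|\langle g_L|\mathbf m\cdot\boldsymbol\sigma|e_L\rangle|=|\langle g_R|e_L\rangle|=s$, while $\mathbf m\cdot\boldsymbol\sigma|e_L\rangle\propto|e_R\rangle$. Including the flux factor $k_g/k_e$, the de-excitation probability is

$$
P=s^2\,\frac{(1-z)(1+c^2z)}{(1-c^2z)^2},\qquad z=\frac{k_-^2}{k_+^2}\equiv e^{-2y}.\tag{8}
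$$

The incident kinetic energy is $E'=(E/2)(\cosh y-1)$. Each of the two spins and two directions carries a flux $e^{-\Delta-E'/T}dE'/2\pi$. Adding the upward rate, which is smaller by $e^{-\varepsilon}$, we obtain

$$
\boxed{\ \nu=\frac2\pi\,E\cosh\frac\varepsilon2\;e^{-\Delta}\sum_j\int_0^\infty dy\,\sinh y\;e^{-(\varepsilon/2)\cosh y}\,P_j\ }\tag{9}
$$

Here $P_j$ is given by (8) with $s=u|\sin\pi a_j|$. The result holds for all $u$ and $a_j$, with relative error $O(T/\Delta_s)$. For $a_j\to0$ we have $P_j=(\pi a_ju)^2\coth y$. Equation (9) then reduces to the Born rate with $J_s=\varepsilon\cosh(\varepsilon/2)K_1(\varepsilon/2)e^{-\Delta}$, where $K_1$ is the modified Bessel function. This is the low-temperature limit of Ref. 5.

For $\omega\ll T_c$ the freezing out takes place at $\Delta\sim\ln(T_c/\omega)$, so Eqs. (2) and (9) describe all of it. In the tail, where $\nu\ll\omega$, they give

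$$
\frac{\Gamma_s}{\Gamma_0}=\frac{4I}{3}\,\eta_{\rm eff}^2\,\frac T\omega\,e^{-\Delta},\qquad \eta_{\rm eff}^2=\frac4{\pi^2}\sum_jS_j\,\varphi(S_j).\tag{10}
$$

Here $S_j=\sin^2\pi a_j$, $I=\int_0^\infty dx\,xK_1(x)/\cosh x\simeq0.96$, and

$$
\varphi(S)=\frac{3}{4I}\int_0^\infty\!\frac{\varepsilon\,d\varepsilon}{\cosh(\varepsilon/2)}\int_0^1\!du\,u\sqrt{1-u^2}\int_0^\infty\!dy\,\sinh y\;e^{-(\varepsilon/2)\cosh y}\,\frac{P}{s^2},
$$

with $s^2=Su^2$. The ratio $P/s^2$ decreases with $s$, so $\varphi$ decreases from $\varphi(0)=1$. The slope of the tail thus yields the true gap at any coupling. Its intercept, analyzed with the Born rate,¹⁾ yields $\eta_{\rm eff}$ rather than $2\sqrt\alpha$. Since $\arcsin^2\!\sqrt S$ is convex and increasing, a TLS coupled to $M$ channels obeys

$$
\eta_{\rm eff}<\frac{2\sqrt M}{\pi},\qquad \alpha\ \ge\ \frac{M}{\pi^2}\arcsin^2\frac{\pi\eta_{\rm eff}}{2\sqrt M}\ >\ \frac{\eta_{\rm eff}^2}{4}.\tag{11}
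$$

As an estimate, identify $\eta_{\rm eff}$ with the value $0.65\pm0.05$ fitted for ZrTiCuNiBe [1,2]. A single channel cannot reach $0.65$. An $s$-wave scatterer moving between equivalent sites has two channels, with $a_1=-a_2$ [13]. In this case (11) gives $\alpha\ge0.13$. A rough quadrature gives $\varphi\simeq0.85$ at the relevant $S\simeq0.6$, and hence $\alpha\simeq0.17\pm0.04$. This should be compared with $\eta^2/4\simeq0.11$ and with the renormalization $0.22$ inferred from the velocity [2]. If few channels are involved, much of the discrepancy that motivated a second mechanism comes from the Born approximation.

We turn to arbitrary temperatures, including the vicinity of $T_c$. The quasiparticles are no longer dilute, but the TLS that absorb at low frequency have small $\Delta_0$. We therefore expand in $V$, as in Ref. 14, and keep all orders in $a_j$. In the interaction representation, the operator

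$$
W=\int d\tau\,V(\tau/2)V(-\tau/2)
$$

is diagonal in $\sigma_z$. Its entries $W_\pm$ act on the electrons, and their averages are the escape rates from the two wells. Each quasiparticle that crosses the origin during the interval $\tau$ contributes a phase $e^{\pm2\pi ia_j}$. At $T>0$ the averaged integrand therefore decays exponentially [15], on a time $t_0$ that is independent of $\Delta_0$. To lowest order,

$$
R=4p_+p_-e^{-\nu_1t},\qquad \nu_1=\langle W_+\rangle+\langle W_-\rangle=\Delta_0^2F(\xi,T),\qquad p_\pm=f(\pm\xi/T).
$$

The integral of $\omega\nu_1/(\omega^2+\nu_1^2)$ over $\ln\Delta_0$ equals $\pi/4$ for any $F$. Hence $\Gamma/\Gamma_0\to1$ as $\omega\to0$ in both phases. This is the old argument for the plateau [16], and the adiabatic renormalization does not escape it, because it enters only through $F$. For $u\ll1$ the renormalization is cut off by $\xi$, $T$ or $\Delta_s$ and is linear in $\Delta_0$. The factor $1-\eta^2/4$ used in Eq. (8) of Ref. 1 requires a nonlinear relation, which holds only when the tunneling amplitude itself is the cutoff. The frequency-independent shift of $\Gamma/\Gamma_0$ obtained there is therefore absent.

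Any difference between the phases must come from the next order. Put $L=\ln(T/\omega)$. Regular corrections to the rate and to the weight of $R$ are of relative order $\Delta_0^2$. For $\omega\ll\nu_1\ll T$ they add a $\Delta_0$-independent term to the integrand of (1), and so change $\Gamma/\Gamma_0$ by $O(\omega L)$. The TLS with $\Delta_0\gtrsim T$ contribute $O(\omega)$. There is nothing else in the normal metal, where electron correlations decay exponentially at $T>0$. In the superconductor there is also a singular correction.

To find it, we calculate $\ddot R(t)=-\langle\dot\sigma_z(t)\dot\sigma_z(0)\rangle$ to order $\Delta_0^4$ for $t_0\ll t\ll1/\nu_1$, using $\dot\sigma_z=i[V,\sigma_z]$. Each $\dot\sigma_z$ must be paired with another vertex $V$ within a time $t_0$, or the average is exponentially small. Since $V$ anticommutes with $\sigma_z$,

$$
i[V(\tau),\dot\sigma_z(t)]=-2\sigma_z\{V(\tau),V(t)\}.
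$$

Integration over $\tau<t$ turns $\dot\sigma_z(t)$ into $Y=-2\sigma_zW(t)$, up to immaterial time shifts of order $t_0$. The vertex paired with $\dot\sigma_z(0)$ contributes

$$
i\int_{-\infty}^{\infty}d\tau\,\langle[V(\tau),Y]\,\dot\sigma_z(0)\rangle+i\int_{-\infty}^{0}d\tau\,\langle Y\,[V(\tau),\dot\sigma_z(0)]\rangle .
$$

The operator $\int V\,d\tau$ conserves the unperturbed energy and so commutes with the Gibbs density matrix. By cyclicity of the trace, the first term equals $-i\int_{-\infty}^\infty d\tau\,\langle Y[V(\tau),\dot\sigma_z(0)]\rangle$. Only the integral over $\tau>0$ survives in the sum, and it equals $2\langle Y\sigma_zW(0)\rangle$. Thus

$$
\ddot R(t)=4\sum_{\sigma=\pm}p_\sigma\langle W_\sigma(t)W_\sigma(0)\rangle=4p_+p_-\nu_1^2+4\sum_\sigma p_\sigma\langle\delta W_\sigma(t)\,\delta W_\sigma(0)\rangle .\tag{12}
$$

The first term belongs to the exponential decay. The second is a memory effect. Its time integral, divided by $4p_+p_-$, is subtracted from $\nu_1$.

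The phase factors in $O$ and $O^\dagger$ cancel for $|x|>|\tau|$, so $W$ is a local operator. Its expansion in Wick-ordered products of quasiparticle operators therefore has coefficients that are smooth in $k$. At long times each contraction is dominated by the stationary point $k=0$ and decays as $t^{-1/2}$. The operator $W$ conserves the spin in each channel. Its quartic and higher terms give tails $O(t^{-2})$, and its pair terms give $e^{\pm2i\Delta_st}/t$. Both are integrable.

Only the density terms remain. Their coefficients are defined by the response of the escape rate to the quasiparticle occupations $n_j(k)$ of one spin,

$$
\delta\langle W_\sigma\rangle=\sum_j\int\frac{dk}{2\pi}\,D_{\sigma j}(k)\,\delta n_j(k),\qquad D_{\sigma j}\equiv D_{\sigma j}(0).\tag{13}
$$

We have $|\int(dk/2\pi)e^{-ik^2t/2\Delta_s}|^2=\Delta_s/2\pi t$. Summing over spins and writing $f_0=f(\Delta)$, we find

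$$
\langle\delta W_\sigma(t)\,\delta W_\sigma(0)\rangle=f_0(1-f_0)\frac{\Delta_s}{\pi t}\sum_jD_{\sigma j}^2 ,\tag{14}
$$

$$
\nu=\nu_1-\frac{f_0(1-f_0)\Delta_s}{\pi p_+p_-}\sum_{\sigma,j}p_\sigma D_{\sigma j}^2\,\ln\frac{t_m}{t_0}.\tag{15}
$$

Here $t_m$ is the time at which the tail (14) is cut off. A quasiparticle at the gap edge lingers near the TLS and slowly modulates its flip rate, which lengthens the mean relaxation time. The logarithm has the same origin as those in nuclear relaxation and in quasiparticle dephasing of qubits [17].

We need $t_m$ for $\nu_1\gg\omega$. Repeated scattering by the vertex $D$ matters only when $|D|(\Delta_st)^{1/2}\sim1$, that is, for $t\propto\Delta_0^{-4}$. The TLS flips earlier, at $t\sim1/\nu_1\propto\Delta_0^{-2}$. The following argument shows that these flips cut off the tail.

In the original gauge, a flip changes the phase jump of the wave function at the origin. Collect the values at $x$ and $-x$ into a two-component vector $\chi(x,t)$, $x>0$. Then $\chi(0,t)=e(t)g(t)$, where $g$ is the return amplitude that replaces $t^{-1/2}$ in each contraction. The unit vector $e(t)$ switches between two positions with overlap $\cos\pi a$. The second boundary condition equates $e^\dagger\partial_x\chi$ to a source of duration $t_0$ at $t=0$.

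For outgoing waves of frequency $\Omega$ we have $\partial_x\chi=ik\chi$, where $k=(2\Delta_s\Omega)^{1/2}$ is positive or positive imaginary. Multiply the second boundary condition by $g^*$ and integrate over time. The Schwarz inequality then shows that $\int d\Omega\,|k|\,|\chi(0,\Omega)|^2$ is finite. Up to a constant factor, this integral equals

$$
\iint dt\,dt'\,\frac{|\chi(0,t)-\chi(0,t')|^2}{|t-t'|^{3/2}}\ \ge\ \sin^2\!\pi a\int dt\,|g(t)|^2\int_{e(t')\ne e(t)}\frac{dt'}{|t-t'|^{3/2}} .\tag{16}
$$

The inner integral is at least of order $\nu_1^{1/2}$, except during exponentially rare long stays in one well. Hence $\int|g|^2dt$ converges at large times. The only long time scale in this problem is $1/\nu_1$, so $t_m\sim1/\nu_1$.

A TLS with $\nu_1\gg\omega$ contributes $4p_+p_-/\nu$ to the time integral in (1). We insert (15) and note that $D_{\sigma j}/\nu_1$ is independent of $\Delta_0$. Over the range $\omega<\nu_1<T$ we have $\int d\ln\Delta_0\,\ln(T/\nu_1)=L^2/4$. The TLS with $\nu_1\lesssim\omega$ add only $O(\omega L)$. The result is

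$$
\boxed{\ \frac{\Gamma_s-\Gamma_n}{\Gamma_0}=B(T)\,\frac\omega T\,\ln^2\frac T\omega+O\!\left(\frac\omega T\ln\frac T\omega\right)}\tag{17}
$$

$$
B=\frac{2}{\pi^2}\,f_0(1-f_0)\,\Delta_s\int_0^\infty d\xi\sum_{\sigma,j}p_\sigma\left(\frac{D_{\sigma j}}{\nu_1}\right)^2 .\tag{18}
$$

A sum rule shows that $B$ cannot vanish. The definition of $W$ gives

$$
\int_{-\infty}^{\infty} d\xi\,\xi^2\langle W_+\rangle=\frac{\pi\Delta_0^2}{2}\left\langle(OH_0O^\dagger-H_0)^2\right\rangle,
$$

where $OH_0O^\dagger-H_0=-2\pi\sum_ja_jN_j+\text{const}$. A quasiparticle with $k=0$ does not change $\langle N_j\rangle$. It changes $\langle N_j^2\rangle$ through transitions to the energies $\pm E_k=\pm(k^2+\Delta_s^2)^{1/2}$. These have coherence factors $(1\mp\Delta_s/E_k)/2$ and occupation factors $\pm\tanh(E_k/2T)$. With $b_k$ the Fourier transform of $b(x)$,

$$
\int_{-\infty}^\infty d\xi\,\xi^2D_{+j}=-(\pi a_j\Delta_0)^2\int dk\,|b_k|^2\,\frac{\Delta_s}{E_k}\tanh\frac{E_k}{2T}\ne0 .\tag{19}
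$$

Since $D_{-j}(\xi)=D_{+j}(-\xi)$, it follows that $B>0$ whenever $0<T<T_c$ and some $a_j\neq0$. At low enough frequency, therefore, $\Gamma_s>\Gamma_n$.

The coefficient is explicit in two limits. For $T\ll\Delta_s$, multiply (8) at small $s$ by the velocity $k_e/\Delta_s$. This gives $D_{+j}=u^2S_j(E/2\Delta_s)^{1/2}$, while $D_{-j}$ is negligible. For arbitrary phase shifts,

$$
B=\frac{e^{\Delta}}{4}\,\frac{\sum_jS_j^2}{(\sum_jS_j)^2}\int_0^\infty\frac{f(\varepsilon)\,d\varepsilon}{\varepsilon\cosh^2(\varepsilon/2)\,K_1^2(\varepsilon/2)} .\tag{20}
$$

For weak coupling, $\alpha\ll\min(1,\Delta)$, the golden rule gives $D_{\pm j}=(\pi a_ju)^2q(\pm\varepsilon)$, where

$$
q(\varepsilon)=h(\Delta+\varepsilon)[1-f(\Delta+\varepsilon)]-h(\Delta-\varepsilon)f(\Delta-\varepsilon),\qquad h(x)=\Theta(|x|-\Delta)\sqrt{\frac{x-\Delta}{x+\Delta}} .
$$

Then

$$
B=\frac{\sum_ja_j^4}{2\alpha^2}\,\Delta\,f_0(1-f_0)\int_{-\infty}^\infty d\varepsilon\,\frac{f(\varepsilon)\,q^2(\varepsilon)}{J_s^2(|\varepsilon|)} .\tag{21}
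$$

The logarithmic singularity of the integral at $|\varepsilon|=2\Delta$ is cut off at the width $1/Tt_0$. Equations (20) and (21) agree where both apply.

The scattering solution provides an independent check of (15). At small $s$, the integral in (9) equals

$$
s^2K_1(\varepsilon/2)-s^4e^{-\varepsilon/2}\ln(1/s^2)+O(s^4).
$$

The corresponding correction to the rate is $-(E/\pi)(1+e^{-\varepsilon})e^{-\Delta}s^4\ln(1/s^2)$. In a dilute gas with $s^2\gg e^{-\Delta}$, repeated scattering acts before the flips do, so that $t_m\sim1/Es^4$. With this cutoff, (15) reproduces the correction including its coefficient.

The comparison of (17) with experiment has definite limits. At weak coupling the subleading term is the ordinary Born drop, of order $\omega L/\alpha T$, so the excess wins only for $L\gtrsim1/\alpha$. Still lower frequencies are needed as $T\to T_c$, where $B$ vanishes. In Ref. 1, $L\simeq6$ and the two terms compete. The gap-edge term has the sign of the observed anomaly, but the expansion does not fix the net sign at that frequency. If the gap edge is smeared over a width $\gamma>\omega$, then $t_m\le1/\gamma$ and $L^2$ is replaced by $L_\gamma(2L-L_\gamma)$, with $L_\gamma=\ln(T/\gamma)$.

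In every case the relative difference vanishes with $\omega$, unlike the shift assumed in Refs. 1 and 2. Measurements at several frequencies can distinguish the two. The excess reported in vibrating-reed experiments (see Ref. 2) occurs at frequencies where (17) is negligible. It cannot come from the linear response of independent, uniformly distributed TLS described by (3), at any of the coupling strengths considered here.

To summarize, the relaxation rate of a TLS in a superconductor has been obtained at low temperature for arbitrary phase shifts. It determines the freezing out of the attenuation and shows that a Born analysis underestimates the coupling. The adiabatic renormalization leaves the plateau unchanged. The leading low-frequency difference between the two phases is a positive term $\omega\ln^2(T/\omega)$, produced by quasiparticles at the gap edge and absent from the Born theory.

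¹⁾ Equation (7) of Ref. 1 has $2\pi/3$ in place of $4I/3$. That coefficient corresponds to setting $J_s=2f(\Delta)$ and normalizing to $C\omega/v$ instead of $\Gamma_0$. The value $\eta=0.65$ was also obtained in Ref. 2 by fitting Eq. (2) directly, and that fit is unaffected.

---

[1] E. V. Bezuglyi, A. L. Gaiduk, V. D. Fil, W. L. Johnson, G. Bruls, B. Lüthi, B. Wolf, and S. V. Zherlitsyn, arXiv:cond-mat/9911038.

[2] E. V. Bezuglyi *et al.*, Phys. Rev. B **62**, 6656 (2000); arXiv:cond-mat/9912474.

[3] P. Esquinazi, H.-M. Ritter, H. Neckel, *et al.*, Z. Phys. B **64**, 81 (1986).

[4] S. Hunklinger and A. K. Raychaudhuri, in *Progress in Low Temperature Physics*, Vol. 9, edited by D. F. Brewer (North-Holland, Amsterdam, 1986).

[5] J. L. Black and P. Fulde, Phys. Rev. Lett. **43**, 453 (1979).

[6] Yu. Kagan and N. V. Prokof'ev, Sov. Phys. JETP **70**, 957 (1990).

[7] J. Stockburger, U. Weiss, and R. Görlich, Z. Phys. B **84**, 457 (1991).

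[8] A. Meißner, T. Voigtländer, S. M. Meißner, U. Kühn, S. Schneider, A. Shnirman, and G. Weiss, arXiv:2103.06977.

[9] J. He, W.-T. Lin, and J. A. Sauls, arXiv:2503.15862.

[10] P. W. Anderson, J. Phys. Chem. Solids **11**, 26 (1959).

[11] K. D. Schotte and U. Schotte, Phys. Rev. **182**, 479 (1969).

[12] B. Doyon and J. Silk, arXiv:1103.2328, and references therein.

[13] K. Yamada, A. Sakurai, and S. Miyazima, Prog. Theor. Phys. **73**, 1342 (1985).

[14] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[15] This picture of thermal quasiparticles dephasing a twist field is due to S. Sachdev and A. P. Young, Phys. Rev. Lett. **78**, 2220 (1997); see also K. Damle and S. Sachdev, arXiv:cond-mat/0507380.

[16] J. Jäckle, Z. Phys. **257**, 212 (1972). For metallic glasses at strong coupling see also S. N. Coppersmith and B. Golding, Phys. Rev. B **47**, 4922 (1993).

[17] L. C. Hebel and C. P. Slichter, Phys. Rev. **113**, 1504 (1959); G. Catelani, S. E. Nigg, S. M. Girvin, R. J. Schoelkopf, and L. I. Glazman, arXiv:1207.7084.
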